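\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\vth}{\vartheta}
\newcommand{\tbe}{\widetilde\beta}
\newcommand{\tga}{\widetilde\gamma}
\newcommand{\hW}{\widehat W}
\newcommand{\hY}{\widehat Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathsf D}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RE}{R\!E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\hgt}{\operatorname{ht}}
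\newcommand{\en}{\operatorname{end}}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\begin{document}
\title[Toda-Dunkl operators and quantum walks]
{Toda-Dunkl operators and quantum walks for all reduced root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factor the spinor $q$-Toda-Dunkl operators of Cherednik and Orr
into explicit two-term operators governed by the quantum Bruhat
graph. The formula holds for all weights and all reduced root
systems, with twisted or untwisted affinization. It yields a Pieri
rule for the nonsymmetric $q$-Hermite polynomials and a finite
inverse Chevalley formula for the semi-infinite flag manifold of any
simple group. It also proves the conjecture of Lenart, Naito, Orr and
Sagaki in type $E_8$.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}
The subject of this paper is the explicit form of the Toda-Dunkl
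operators $\hY_b$. These commuting difference operators act on
$W$-spinors, functions with components labeled by the Weyl group.
Cherednik and Orr \cite{CO} obtained them from the difference Dunkl
operators in the limit $t\to0$.

The main theorem of \cite{CO} (Theorem 3.4) concerns twisted affine
root systems. It states that the limits exist and have polynomial
coefficients, and that the global spinor Whittaker function $\Omega$
is their eigenfunction. It also identifies the lattice values of
$\Omega$ with the nonsymmetric $q$-Hermite polynomials
$\overline E_c$. The operators themselves are written out there only
for $A_1,A_2,B_2$.
\smallskip

{\bf The known formulas.}
For a simply-laced group $G$, Orr \cite{O} identified $\hY_b$ with
multiplication by the character $e^b$ in the equivariant $K$-group of
the semi-infinite flag manifold. Computing $\hY_b$ then amounts to an
{\em inverse Chevalley formula}: an expansion of $e^b$ times a
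Schubert class in Schubert classes twisted by line bundles. Kouno,
Naito, Orr and Sagaki \cite{KNOS} found it for minuscule $b$. Lenart,
Naito, Orr and Sagaki \cite{LNOS} reached all $b$ in types
$A,D,E_6,E_7$ by adding minuscule weights, and conjectured the same
formula for $E_8$.

For other $G$ the relevant affine root system is untwisted, so
\cite{CO} does not apply. Even the finiteness of the expansion is
left as an expectation in \cite{KNOS}. Kouno, Naito and Orr
\cite{KNO} proved it in type $C$, with formulas for minuscule $b$. We
know of no earlier formula for $B_n\ (n\ge3)$, $F_4$ or $G_2$.
\smallskip

{\bf The main results.}
Theorem \ref{MAIN} replaces the existence statement of \cite{CO} by a
product formula for every $\hY_b$, with formulas for the other
generators of the nil-DAHA. It covers the untwisted systems together
with the twisted ones. In both cases it makes the eigenvalue problem
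on the lattice explicit and shows that $c\mapsto\overline E_c$ is its
only solution up to a factor.

Theorem \ref{CHEV} gives a finite inverse Chevalley formula for every
simple $G$ and every weight. It also proves the conjecture of
\cite{LNOS}. None of the proofs uses a case-by-case analysis.
\smallskip

{\bf The method.}
We expand $Y_b$ along an alcove path and change the normalization at
every alcove, so that each single step has a limit (Proposition
\ref{KEY}). Several ingredients are borrowed. Alcove walk expansions
of this kind are due to Ram and Yip \cite{RY}, and our Pieri rule is
a limit of a formula of the type found by Yip \cite{Y}. The quantum
Bruhat graph arises from a limit in \cite{BFP,Le,OS,KNOS}, and
products of $R$-matrices along alcove paths appear in \cite{LP}. In
the simply-laced case our weights are those of \cite{KNOS,LNOS}.

In Section 4, the Hecke basis and its recursion are modeled on the
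characters of generalized Weyl modules \cite{FM,FMO}, and the
Gaussian twist comes from \cite{O}. Propagating a Chevalley formula
by Demazure operators is a classical device; see \cite{PR}.
\smallskip

{\bf Perspectives.}
Two questions are not settled here. Our sums have cancellations in
general. Also, in the untwisted non-simply-laced case we obtain the
Whittaker function only on the lattice, and do not construct a global
function $\Omega$.

\section{\sc Double Hecke algebra}
Let $R\subset\mathbb R^n$ be a reduced irreducible root system with
simple roots $\al_1,\dots,\al_n$, Weyl group $W$, and root and weight
lattices $Q\subset P$. Short roots satisfy $(\al,\al)=2$, and
$\vth$ is the maximal short root. Put
$$
\al'=\al\ \text{ (twisted case)},\qquad
\al'=\al^\vee\ \text{ (untwisted case)},\qquad
\nu_\al=(\al,\al')/2.
$$
The two cases coincide for simply-laced $R$, and always
$\vth'=\vth$. Let $P'$ be the weight lattice of $R'=\{\al'\}$, with
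fundamental weights $\om_i'$.

\subsection{\bf Affine Weyl group}
The affine roots are the functions
$\tbe=[\be,\nu_\be j]:z\mapsto(\be,z)+\nu_\be j$ for $\be\in R$,
$j\in\Z$. Dropping the tilde always gives the nonaffine part. We set
$|\tbe|=\sgn(\be)\tbe$.

The group $\hW=P'\rtimes W$ acts on $\mathbb R^n$, with $P'$ acting
by translations, and hence on affine roots. Let $\fa$ be the
fundamental alcove, $\al_0,\dots,\al_n$ its walls, and
$\Pi\subset\hW$ its stabilizer. A {\em word} for $x\in\hW$ is any
decomposition $x=s_{i_1}\cdots s_{i_l}\pi$ with $\pi\in\Pi$, reduced
or not. We write
$$
\wt(y)=b,\quad \dir(y)=w\qquad\text{for }y=b\,w^{-1},\ b\in P',\ w\in W.
$$

The parameters $t_\al=q^{\nu_\al k_\al}$ are independent variables,
one for each root length, and $t_i=t_{\al_i}$. Let
$\rho_k=\frac12\sum_{\al>0}k_\al\al$ and
$\rho'_k=\frac12\sum_{\al>0}k_\al\al'$. Then $q^{(\rho_k,b)}$ for
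$b\in P'$ and $q^{(\rho'_k,a)}$ for $a\in P$ are monomials in
$t_\al^{\pm1/2}$. For $w\in W$ put
$\lambda(w)=R_+\cap w^{-1}(R_-)$ and
$t(w)=\prod_{\al\in\lambda(w)}t_\al=t(w^{-1})$.

\subsection{\bf Polynomial representation}
Let $\F=\mathbb Q(q^{1/m})$, where $m(P,P')\subset\Z$. Set
$X_{[a,j]}=q^jX_a$ for $a\in P$. A translation $b\in P'$ acts on
functions of $X$ as $\Ga_{-b}$, where
$\Ga_bX_a=q^{(a,b)}X_a\Ga_b$. Let $\mathcal D$ be the algebra
generated by the $\Ga_b$ over $\F(t^{1/2},X)$, and let
$\mathcal A=\bigoplus_{w\in W}\mathcal D\,w^{-1}$ be the algebra of
difference-reflection operators.

The DAHA is the subalgebra of $\mathcal A$ generated by the $X_a$,
$\Pi$, and
\begin{equation}\label{T}
T_i^{\epsilon}=t_i^{-1/2}\Bigl(\frac{1-t_iX_{\al_i}}{1-X_{\al_i}}\,s_i
-\epsilon\,\frac{1-t_i}{1-X_{\al_i}^{\epsilon}}\Bigr),
\qquad 0\le i\le n,\ \epsilon=\pm1.
\end{equation}
It contains the commuting Dunkl operators $Y_b$ $(b\in P')$, with
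$Y_b=T_b$ for dominant $b$. We need two standard facts; see \cite{C}
and \cite[\S\S3.2--3.5, 4.7]{M}.

First, put $Z_x=T_uY_b$ for $x=ub$ $(u\in W,\ b\in P')$. Then
\begin{equation}\label{Z}
Z_{\pi x}=\pi Z_x,\qquad Z_{s_ix}=T_i^{\epsilon}Z_x,
\end{equation}
where $\epsilon$ is the sign of the nonaffine part of $x^{-1}(\al_i)$.

Second, exchanging $R$ and $R'$ gives the dual DAHA. Its variables
are $\La_b$ $(b\in P')$ and its Dunkl operators are $Y'_a$
$(a\in P)$. Its affine simple root is $\al_0'=[-\vth,1]$, with
reflection $s_0'=\vth s_\vth$, and $\Pi'\subset P\rtimes W$ replaces
$\Pi$. There is an anti-isomorphism $\varphi$ from the dual DAHA onto
the DAHA that fixes $q,t_\al,T_1,\dots,T_n$ and sends
$\La_b\mapsto Y_{-b}$, $Y'_a\mapsto X_{-a}$.

Let $\breve T_0=\varphi(T_0')$. Applying $\varphi$ to the dual of
(\ref{Z}) gives $\varphi((au)^{-1})=X_aT_u$ for $au\in\Pi'$, and
\begin{equation}\label{T0}
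T_{w^{-1}}\breve T_0^{-\sgn\be}=X_\be\,T_{w^{-1}s_\vth}
\qquad\text{for }\be=w^{-1}(\vth).
\end{equation}
Define
\begin{align*}
\sD_i&=t_i^{1/2}T_i^{-1}=t_i^{1/2}T_i+1-t_i\qquad(i>0),\\
\sD_0&=t_\vth^{1/2}\breve T_0^{-1}
=t_\vth^{1/2}\breve T_0+1-t_\vth=t_\vth^{1/2}X_\vth T_{s_\vth}.
\end{align*}
Under $\varphi$, the cross relations of the dual DAHA become
\begin{equation}\label{cross}
Y_b\,\sD_i-\sD_i\,Y_{s_i'(b)}
=(1-t)\,\frac{Y_b-Y_{s_i'(b)}}{1-Y_{\al_i'}},\qquad 0\le i\le n.
\end{equation}
Here $Y_{[b,j]}=q^{-j}Y_b$. For $i>0$ one has $s_i'=s_i$ and $t=t_i$;
for $i=0$, $s_0'(b)=[s_\vth(b),(b,\vth)]$ and $t=t_\vth$.

\subsection{\bf The spinor limit}
Let $\varkappa$ be the automorphism of $\mathcal D$ given by
$$
\varkappa(X_a)=q^{-(\rho_k',a)}X_a,\qquad
\varkappa(\Ga_b)=q^{-(\rho_k,b)}\Ga_b.
$$
Call $L\in\mathcal D$ {\em regular} if the coefficients of
$\varkappa(L)$ lie in the local ring of $\F(X)[t_\al^{1/2}]$ at the
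origin. Setting all $t_\al=0$ in $\varkappa(L)$ defines a ring
homomorphism $L\mapsto\RE(L)$ to the algebra
$\overline{\mathcal D}$ of difference operators over $\F(X)$.

Let $\mathcal M=\bigoplus_{w\in W}\overline{\mathcal D}e_w$ be a free
left module. Call $A=\sum_w L_ww^{-1}\in\mathcal A$ regular if all
$L_w$ are, and put $\RE(A)=\sum_w\RE(L_w)e_w$. If $w^{-1}H$ is regular
for all $w$, we define a $\overline{\mathcal D}$-linear operator
$\widehat H$, acting on $\mathcal M$ from the right, by
$e_w\widehat H=\RE(w^{-1}H)$. Then
$$
\RE(AH)=\RE(A)\,\widehat H\qquad\text{for regular }A,
$$
so $H\mapsto\widehat H$ is a homomorphism.

If $e_w\widehat H=\sum_vH_{wv}e_v$, then $\widehat H$ acts on spinors
$\psi=(\psi_w)$ by $(\widehat H\psi)_w=\sum_vH_{wv}\psi_v$. In the
twisted case this is the operator $\RE^\delta(H)$ of \cite{CO}.

\section{\sc Quantum walks}
\subsection{\bf Walks and their weights}
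The {\em quantum Bruhat graph} \cite{BFP} has vertex set $W$. It has
an edge $w\to ws_\be$ with label $\be\in R_+$ in two cases:
\begin{align*}
l(ws_\be)&=l(w)+1&&\text{(a Bruhat edge)},\\
l(ws_\be)&=l(w)+1-2\hgt(\be)&&\text{(a quantum edge)},
\end{align*}
where $\hgt$ is the height in $R$. For an affine root $\tbe$, put
\begin{align*}
f(\tbe)&=\begin{cases}1-X_{\tbe}&\text{if $-\be$ is a simple root of $R$},\\
1&\text{otherwise},\end{cases}\\
g(w,\tbe)&=-\sgn(\be)\cdot\begin{cases}
1&\text{if $w\to ws_\be$ is a Bruhat edge},\\
X_{|\tbe|}^{-1}&\text{if $w\to ws_\be$ is a quantum edge},\\
0&\text{otherwise}.\end{cases}
\end{align*}

Fix $y\in\hW$ and a word $x=s_{i_1}\cdots s_{i_l}\pi$. A {\em walk of
type $x$ from $y$} is given by a set of folds
$J\subset\{1,\dots,l\}$. Put $y_0=y$, and let $y_p=y_{p-1}$ for
$p\in J$ and $y_p=y_{p-1}s_{i_p}$ for $p\notin J$. Set
$$
\tbe_p=-y_{p-1}(\al_{i_p}),\qquad
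v_p=\dir(y_ps_{i_{p+1}}\cdots s_{i_l}\pi),\qquad y_J=y_l\pi.
$$
Thus $v_p=v_{p-1}s_{\be_p}$ at a fold and $v_p=v_{p-1}$ elsewhere.
Write $\wt J=\wt(y_J)$ and $\dir J=\dir(y_J)$, and define
\begin{gather}
C_J^{\pm}=\prod_{p\notin J}f(\pm\tbe_p)\prod_{p\in J}g(v_{p-1},\tbe_p)
\ \in\ \Z[q^{\pm1}][X_{\al_1}^{-1},\dots,X_{\al_n}^{-1}],\notag\\
\pair yx=\sum_JC_J^+\,\Ga_{-\wt J}\,e_{\dir J}\ \in\ \mathcal M.\label{walk}
\end{gather}
We will see that $\pair yx$ does not depend on the word.

For $\tga=[\ga,\nu_\ga j]$ and $b\in P'$, define operators on spinors by
\begin{align*}
(\mathcal R_{\tga}\psi)_w&=f(w^{-1}\tga)\,\psi_w
+g(w,w^{-1}\tga)\,\Ga_{jw^{-1}(\ga')}\,\psi_{s_\ga w},\\
(\Ga^\varrho_{b}\psi)_w&=\Ga_{w^{-1}(b)}\psi_w.
\end{align*}

\subsection{\bf Main theorem}
Let $E'_c(\La)$, $c\in P'$, be the monic nonsymmetric Macdonald
polynomials of the dual DAHA. Their limits $\overline E_c$ at $t=0$
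exist and form a $\Z[q]$-basis of $\Z[q][\La_b,\,b\in P']$; see
\cite{OS}. Let $y^c$ be the unique element of $\hW$ that sends $c$ to
$0$ and $\fa$ into the dominant chamber. A walk is {\em dominant} if
all the alcoves $y_p\fa$ lie in that chamber. In this case
$y_J=y^{c(J)}$ for $c(J)=y_J^{-1}(0)$.

\begin{theorem}\label{MAIN}
The following holds in the twisted and in the untwisted case.

(i) For every $b\in P'$ the limit $\hY_b$ exists, and
$e_w\hY_b=\pair{w^{-1}}{b}$. For any word
$b=s_{i_1}\cdots s_{i_l}\pi$,
\begin{equation}\label{prod}
\hY_b=\mathcal R_{\tga_1}\cdots\mathcal R_{\tga_l}\,\Ga^\varrho_{-b},
\qquad \tga_p=-s_{i_1}\cdots s_{i_{p-1}}(\al_{i_p}).
\end{equation}

(ii) The operators $\sD_i$ and $X_aT_u$ $(au\in\Pi')$ also have limits:
\begin{align*}
e_w\widehat\sD_i&=e_{\min(w,s_iw)}\qquad(i>0),\\
e_w\widehat\sD_0&=X_{w^{-1}(\vth)}\pair{w^{-1}}{s_\vth}
\ \text{ if }w^{-1}(\vth)>0,\ \text{ and $0$ otherwise},\\
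e_w\widehat{X_aT_u}&=X_{w^{-1}(a)}\pair{w^{-1}}{u}.
\end{align*}

(iii) For all $b,c\in P'$,
\begin{equation}\label{pieri}
\La_b^{-1}\,\overline E_c(\La)=\sum_J C_J^+\big|_{X=1}\ \overline E_{c(J)}(\La),
\end{equation}
summed over the dominant walks of type $b$ from $y^c$. For any
$q\in\mathbb C^*$ and any point $\La$ of the complex torus, every
function $\psi:P'\to\mathbb C$ satisfying these equations is
$\psi(c)=\psi(0)\overline E_c(\La)$.
\end{theorem}

In the twisted case the elements in (i) and (ii) generate the algebra
of \cite[Theorem 3.4(i)]{CO}, and (\ref{pieri}) is the explicit form
of the equation $\hY_b\Omega=\La_b^{-1}\Omega$ at the lattice points.

\section{\sc Toda-Dunkl operators}
\subsection{\bf Basic $t$-estimates}
For $y=bu\in\hW$ put $\sigma(y)=q^{-(\rho_k,b)}t(u)^{1/2}$. If
$z\in y\fa$ and $\al>0$, then $\lfloor(\al,z)/\nu_\al\rfloor$ equals
$(\al,b)/\nu_\al$ when $u^{-1}(\al)>0$, and is one less otherwise.
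Hence
$\sigma(y)=\prod_{\al>0}t_\al^{-\lfloor(\al,z)/\nu_\al\rfloor/2}$,
which gives
\begin{equation}\label{sigma}
\sigma(y\pi)=\sigma(y),\qquad
\sigma(ys_i)=t_\be^{-\sgn(\be)/2}\sigma(y)\quad\text{for }\tbe=-y(\al_i).
\end{equation}
The function $\sigma'(au)=q^{-(\rho_k',a)}t(u)^{1/2}$ on
$P\rtimes W$ has the dual properties. In particular,
\begin{equation}\label{sigma0}
t(s_\vth w)^{1/2}=t_\vth^{-\sgn(\be)/2}q^{(\rho_k',\be)}\,t(w)^{1/2}
\quad\text{for }\be=w^{-1}(\vth).
\end{equation}

\begin{lemma}\label{EST}
Let $\be\in R_+$, $w\in W$ and $\tau=q^{(\rho_k',\be)}$. Put
$$
M(w,\be)=\Bigl(\frac{t(ws_\be)}{t(w)\,t_\be}\Bigr)^{1/2}\cdot
\begin{cases}1&\text{if }w(\be)>0,\\ \tau&\text{if }w(\be)<0.\end{cases}
$$
The monomials $\tau/t_\be$ and $M(w,\be)$ have nonnegative exponents.
The first equals $1$ exactly when $\be$ is simple, and the second
exactly when $w\to ws_\be$ is an edge.
\end{lemma}
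\begin{proof}
The set $s_\be(R_+)$ is obtained from $R_+$ by negating
$\lambda(s_\be)$. Also, $s_\be$ permutes
$R_+\setminus\lambda(s_\be)$ and changes the sign of
$(\be,\al^\vee)$. Therefore
$$
\frac{t(ws_\be)}{t(w)}=\prod_{\al\in\lambda(s_\be)}t_\al^{\sgn w(\al)},
\qquad
\tau^2=\prod_{\al>0}t_\al^{(\be,\al^\vee)}
=\prod_{\al\in\lambda(s_\be)}t_\al^{(\be,\al^\vee)}.
$$
On $\lambda(s_\be)$ one has $(\be,\al^\vee)\ge1$, and the value at
$\al=\be$ is $2$. This proves nonnegativity for $\tau/t_\be$, and for
$M$ when $w(\be)<0$.

Let $w(\be)>0$. The set $\lambda(s_\be)\setminus\{\be\}$ splits into
pairs $\{\al,-s_\be(\al)\}$ of roots of equal length whose sum is a
positive multiple of $\be$. So $w$ keeps at least one root of each
pair positive, which proves nonnegativity in this case.

Finally, $\tau$ has total degree $\hgt\be$. The total degree of $M^2$
is $l(ws_\be)-l(w)-1$, plus $2\hgt\be$ if $w(\be)<0$.
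\end{proof}

\subsection{\bf The key step}
For $y,x\in\hW$ define
$$
[y\,|\,x]=\sigma(y)\;t(\dir(yx))^{-1/2}\;y\,Z_x\ \in\ \mathcal A.
$$
The definitions, (\ref{Z}) and (\ref{sigma}) give
\begin{equation}\label{easy}
\begin{gathered}
{[w^{-1}|\,\id]}=w^{-1},\qquad [y\,|\,\pi x]=[y\pi\,|\,x],\qquad
[y\,|\,xb]=[y\,|\,x]\,Y_b,\\
[by\,|\,x]=\varkappa^{-1}(\Ga_{-b})\,[y\,|\,x].
\end{gathered}
\end{equation}

\begin{proposition}\label{KEY}
Every $[y\,|\,x]$ is regular, and $\RE[y\,|\,x]=\pair yx$ for any
word of $x$. For $\tbe=-y(\al_i)$ and $w=\dir(ys_ix)$,
\begin{equation}\label{three}
\pair y{s_ix}=f(\tbe)\,\pair{ys_i}x+g(w,\tbe)\,\pair yx.
\end{equation}
\end{proposition}
\begin{proof}
Since $x^{-1}(\al_i)=(ys_ix)^{-1}(\tbe)$, the sign in (\ref{Z}) is
$\epsilon=\sgn w(\be)$. Since $yx=s_{\tbe}\,ys_ix$, one has
$\dir(yx)=ws_\be$. By (\ref{T}) and (\ref{sigma}),
\begin{equation}\label{exact}
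[y\,|\,s_ix]=F\,[ys_i\,|\,x]+G\,[y\,|\,x],
\end{equation}
where
$$
F=t_\be^{(\sgn\be-1)/2}\,\frac{1-t_\be X_{\tbe}^{-1}}{1-X_{\tbe}^{-1}},
\qquad
G=-\epsilon\Bigl(\frac{t(ws_\be)}{t(w)\,t_\be}\Bigr)^{1/2}
\frac{1-t_\be}{1-X_{\tbe}^{-\epsilon}}.
$$
Put $\chi=X_{|\tbe|}^{-1}$ and $\tau=q^{(\rho_k',|\be|)}$, so that
$\varkappa(\chi)=\tau\chi$. If $w|\be|>0$, then $\epsilon=\sgn\be$
and $X_{\tbe}^{-\epsilon}=\chi$. Otherwise $\epsilon=-\sgn\be$ and
$X_{\tbe}^{-\epsilon}=\chi^{-1}$. Hence
\begin{equation}\label{FG}
\begin{aligned}
\varkappa(F)&=\frac{1-t_\be^{\sgn\be}\tau\chi}{1-\tau\chi},\\
\varkappa(G)&=-\sgn(\be)\,M(w,|\be|)\,\frac{1-t_\be}{1-\tau\chi}\cdot
\begin{cases}1&\text{if }w|\be|>0,\\ \chi&\text{if }w|\be|<0.\end{cases}
\end{aligned}
\end{equation}
By Lemma \ref{EST}, $F$ and $G$ are regular, with limits $f(\tbe)$
and $g(w,\tbe)$.

Now apply (\ref{exact}) successively along a word of $x$. This gives
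\begin{equation}\label{iter}
[y\,|\,x]=\sum_JC_J(t)\,[y_J\,|\,\id],
\end{equation}
where each $C_J(t)$ is a product of factors $F$ and $G$, with limit
$C_J^+$. By (\ref{easy}), $[y_J\,|\,\id]$ is regular with limit
$\Ga_{-\wt J}e_{\dir J}$. This proves the first claim, and
(\ref{three}) is the limit of (\ref{exact}).
\end{proof}

\subsection{\bf The product formula}
We prove Theorem \ref{MAIN}(i). Since $w^{-1}Y_b=[w^{-1}|\,b]$, the
limit $\hY_b$ exists and $e_w\hY_b=\pair{w^{-1}}b$.

Put $x_p=s_{i_1}\cdots s_{i_p}$, and let $m^p$ be the column with
entries $m^p_w=\pair{w^{-1}x_p}{x_p^{-1}b}$. For
$\tga_p=[\ga,\nu_\ga j]$ one has
$$
w^{-1}x_{p-1}=w^{-1}s_{\tga_p}x_p
=\bigl(-jw^{-1}(\ga')\bigr)\,(s_\ga w)^{-1}x_p.
$$
So (\ref{three}) and (\ref{easy}) give
$m^{p-1}=\mathcal R_{\tga_p}m^p$. Since $m^0_w=e_w\hY_b$ and
$m^l_w=\Ga_{-w^{-1}(b)}e_w$, formula (\ref{prod}) follows.\qed

\subsection{\bf Other generators}
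We prove (ii). For $i>0$ and $\be=w^{-1}(\al_i)$,
$$
w^{-1}\sD_i=\frac{1-t_iX_\be}{1-X_\be}\,(s_iw)^{-1}
+\frac{1-t_i}{1-X_\be^{-1}}\,w^{-1}.
$$
The limit is $e_{s_iw}$ for $\be<0$ and $e_w$ for $\be>0$.

For $a\in P$ and $u\in W$,
$$
w^{-1}X_aT_u=\frac{\sigma'(w^{-1}au)}{\sigma'(w^{-1})}\;
\varkappa^{-1}(X_{w^{-1}(a)})\;[w^{-1}|\,u].
$$
The fraction is $1$ for $au\in\Pi'$. For $au=s_0'$ it is
$t_\vth^{-1/2}$ if $w^{-1}(\vth)>0$ and $t_\vth^{1/2}$ otherwise.
Since $\sD_0=t_\vth^{1/2}X_\vth T_{s_\vth}$, this gives the other two
formulas.\qed

\subsection{\bf The eigenvalue problem}
We prove (iii). Let $c_\sharp=(y^c)^{-1}(-\rho_k')$ for $c\in P'$,
and define $a_\sharp$ for $a\in P$ dually; thus $a_\sharp=a-\rho_k$
for antidominant $a$. Normalize the Macdonald polynomials by
$\mathcal E_a=E_a/E_a(q^{-\rho_k'})$ and
$\mathcal E'_c=E'_c/E'_c(q^{-\rho_k})$. The eigenvalue, duality and
evaluation formulas (\cite{C}, \cite[\S5.2]{M}) give
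$$
Y_b\mathcal E_a=q^{-(b,a_\sharp)}\mathcal E_a,\qquad
\mathcal E_a(q^{c_\sharp})=\mathcal E_c'(q^{a_\sharp}),\qquad
\lim_{t\to0}q^{(\rho_k,c_-)}\mathcal E_c'=\overline E_c,
$$
where $c_-=-\wt(y^c)$ is the antidominant element of $W(c)$.

Take $y=y^c$ and $x=b$ in (\ref{iter}). Apply both sides to
$\mathcal E_a$ and evaluate at $X=q^{-\rho_k'}$. The value $C_J^0$ of
$C_J(t)$ at this point is that of $\varkappa(C_J(t))$ at $X=1$. By
(\ref{FG}), it is well defined and tends to $C_J^+|_{X=1}$.

A nondominant walk first leaves the dominant chamber at a step
$p\notin J$ with $\tbe_p=-\al_j$, $j>0$. The factor
$\varkappa(F)=(1-\chi)/(1-t_j\chi)$ of this step vanishes at $X=1$.
So only dominant walks contribute. Since
$[y^c\,|\,\id]=q^{(\rho_k,c_-)}y^c$, duality shows that
$$
\La_b^{-1}\,q^{(\rho_k,c_-)}\mathcal E'_c
=\sum_{J\text{ dominant}}C_J^0\;q^{(\rho_k,c(J)_-)}\mathcal E'_{c(J)}
$$
at all points $\La=q^{a_\sharp}$. These points are Zariski dense, so
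this is an identity. Its limit is (\ref{pieri}).

Finally, let $\psi$ solve (\ref{pieri}) at a point $\La^0$, and let
$\ell$ be the linear functional $\overline E_c\mapsto\psi(c)$ on
Laurent polynomials. Then
$\ell(\La_b^{-1})=(\La^0_b)^{-1}\psi(0)$ for all $b$, by
(\ref{pieri}) for $c=0$. Hence $\ell$ is $\psi(0)$ times evaluation
at $\La^0$.\qed

\section{\sc Inverse Chevalley formulas}
We find vectors in $\mathcal M$ that behave like Schubert classes,
and show that their relations hold for the Schubert classes
themselves.

\subsection{\bf The Hecke basis}
Put $h_w=\pair\id{w^{-1}}=\RE\bigl(t(w)^{-1/2}T_{w^{-1}}\bigr)$.

For $y\in\hW$ let $N_y=\prod f(\tbe)/f(-\tbe)$, taken over the affine
roots that are negative on $\fa$ and positive on $y\fa$. Opposite
crossings of a wall contribute inverse factors, so $N_y$ can be
computed along any gallery. Since $f$ commutes with translations,
$N_{by}=N_b\,b(N_y)$. Therefore the operators
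$\Ga^-_{-b}=N_b\Ga_{-b}$ satisfy the same relations as the
$\Ga_{-b}$, among themselves and with the $X_a$.

Set $\pair yx^-=N_y\pair yx$. Then
$\pair{by}x^-=\Ga^-_{-b}\pair yx^-$, and (\ref{three}) becomes
\begin{equation}\label{threeminus}
\pair y{s_ix}^-=f(-\tbe)\,\pair{ys_i}x^-+g(w,\tbe)\,\pair yx^-.
\end{equation}

For each $v\in W$ fix a reduced decomposition
$v^{-1}=s_{j_1}\cdots s_{j_r}$. Put $u_p=s_{j_1}\cdots s_{j_p}$ and
$\delta_p=u_{p-1}(\al_{j_p})\in R_+$. Let $\mathcal P(v)$ be the set
of paths in the quantum Bruhat graph that start at $v$ and whose
labels form a subsequence of $(\delta_r,\dots,\delta_1)$. For such a
path $\br$, let $|\br|$ be its length and $\xi(\br)$ the sum of the
labels of its quantum edges.

\begin{proposition}\label{HECKE}
The $h_w$ form a $\overline{\mathcal D}$-basis of $\mathcal M$, and
\begin{equation}\label{hY}
h_w\hY_b=\sum_J\ \sum_{\br\in\mathcal P(\dir J)}(-1)^{|\br|}\,
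C_J^-\,\Ga^-_{-\wt J}\,X_{-\xi(\br)}\,h_{\en(\br)},
\end{equation}
where $J$ runs over the walks of type $w^{-1}b$ from $\id$.
\end{proposition}
\begin{proof}
Iterating (\ref{threeminus}) gives
$$
h_w\hY_b=\pair\id{w^{-1}b}^-
=\sum_JC_J^-\,\Ga^-_{-\wt J}\,\pair{(\dir J)^{-1}}\id^-.
$$
Fix $v$, and put $m_p(z)=\pair{u_p}{u_p^{-1}z^{-1}}^-$ for $z\in W$.
Then $m_0(z)=h_z$ and $m_r(v)=\pair{v^{-1}}\id^-$. Apply
(\ref{threeminus}) with $y=u_{p-1}$, $i=j_p$ and $x=u_p^{-1}z^{-1}$.
Here $\tbe=-\delta_p$, so $f(-\tbe)=1$ and
$$
m_p(z)=m_{p-1}(z)-g(z,-\delta_p)\,m_{p-1}(zs_{\delta_p}).
$$
Consequently,
\begin{equation}\label{change}
N_{v^{-1}}e_v=\pair{v^{-1}}\id^-
=\sum_{\br\in\mathcal P(v)}(-1)^{|\br|}X_{-\xi(\br)}h_{\en(\br)}.
\end{equation}
This proves (\ref{hY}). It also shows that the $|W|$ vectors $h_w$
span $\bigoplus_v\F(X)e_v$ over $\F(X)$, so they form a basis.
\end{proof}

{\bf Comment.} With (\ref{three}) in place of (\ref{threeminus}), the
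recursion for $m_p$ would require dividing by $1-X_{\al_i}^{-1}$. The
factors $N_y$ remove these denominators. This is the source of the
finiteness in Theorem \ref{CHEV}(i).

\subsection{\bf Schubert modules}
Let $\mathfrak H$ be the $\Z[q^{\pm1}]$-algebra generated by $X_\xi$
$(\xi\in Q)$ and $\Ga_b$ $(b\in P')$, and let
$\mathcal Y=\Z[q^{\pm1}][Y_b,\,b\in P']$. A {\em Schubert module} is
an $(\mathfrak H,\mathcal Y)$-bimodule over $\Z[q^{\pm1}]$ with
vectors $o_w$ $(w\in W)$ and $\mathfrak H$-linear operators
$D_0,\dots,D_n$, acting from the right, such that:
\begin{enumerate}
\item[(S1)] $Y_bD_i-D_iY_{s_i'(b)}=(Y_b-Y_{s_i'(b)})/(1-Y_{\al_i'})$
for $0\le i\le n$;
\item[(S2)] $o_wD_i=o_{\min(w,s_iw)}$ for $i>0$, while
$o_wD_0=X_\be\,o_{s_\vth w}$ if $\be=w^{-1}(\vth)>0$ and $o_wD_0=o_w$
otherwise;
\item[(S3)] $\Ga_{\om_i'}\,o_\id\,Y_{\om_i'}=o_\id-o_{s_i}$ for $i>0$.
\end{enumerate}
Call it {\em nondegenerate} if the vectors $X_\xi o_w$ are linearly
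independent over $\mathcal Y$.

\begin{lemma}\label{RIGID}
Suppose a finite relation $\sum_j L_j\,o_{w_j}F_j=0$, with
$L_j\in\mathfrak H$ and $F_j\in\mathcal Y$, holds in one
nondegenerate Schubert module. Then it holds in every Schubert module.
\end{lemma}
\begin{proof}
Call a finite sum $\sum X_\xi o_wF_{\xi,w}$ with
$F_{\xi,w}\in\mathcal Y$ standard. By (S1) and (S2), a standard
expression times $D_i$ can be rewritten as a standard one, by a rule
independent of the module.

Given $w$, choose $\zeta\in Q$ so that $\zeta w^{-1}$ sends the dual
fundamental alcove into the dominant chamber. Take a reduced
decomposition $\zeta w^{-1}=s'_{i_1}\cdots s'_{i_r}$. Each root
$-s'_{i_1}\cdots s'_{i_{p-1}}(\al'_{i_p})$ is negative on the
fundamental alcove and positive on a dominant one, so its nonaffine
part is positive. If $v^{-1}$ is the $W$-part of
$s'_{i_1}\cdots s'_{i_{p-1}}$, this means $s_{i_p}v<v$ when $i_p>0$
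and $v^{-1}(\vth)>0$ when $i_p=0$. Hence (S2) gives
$o_w=X_\xi\,o_\id D_{i_1}\cdots D_{i_r}$, with $\xi$ independent of
the module.

By (S3), $\Ga_{\om_i'}o_\id$ is standard, and therefore so is every
$\Ga_{\om_i'}o_w$. By induction the same holds for $\Ga_bo_w$ with
$b$ dominant, again by a rule independent of the module.

Now multiply the given sum by $\Ga_b$ for sufficiently dominant $b$,
and rewrite it in standard form. All coefficients vanish by
nondegeneracy. Since $\Ga_b$ is invertible, the sum is zero in every
Schubert module.
\end{proof}

In the twisted case put
$$
X^\circ_\xi=q^{-(\xi,\xi)/2}X_\xi\Ga_{-\xi}\quad(\xi\in Q),\qquad
\sD_0^\circ=t_\vth^{1/2}\,T_0X_{\al_0}.
$$
The $X^\circ_\xi$ and $\Ga_b$ satisfy the defining relations of
$\mathfrak H$.

\begin{proposition}\label{TWO}
Let $Y_b$ act on $\mathcal M$ by $\hY_b$, and $D_i$ by
$\widehat\sD_i$ for $i>0$. Each of the following makes $\mathcal M$ a
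nondegenerate Schubert module.

A. Take $o_w=h_w$ and $D_0=\widehat\sD_0$, with $\mathfrak H$ acting
through $X_\xi$ and $\Ga_b^-$.

B. In the twisted case, take $o_w=e_w$ and
$D_0=\widehat{\sD^\circ_0}$, with $\mathfrak H$ acting through
$X^\circ_\xi$ and $\Ga_b$.
\end{proposition}
\begin{proof}
{\em Axiom (S2).} In Case A let $H_w=t(w)^{-1/2}T_{w^{-1}}$. For
$i>0$, the product $H_w\sD_i$ equals $H_{s_iw}$ if $s_iw<w$, and
$t_iH_{s_iw}+(1-t_i)H_w$ otherwise. For $\be=w^{-1}(\vth)$, formulas
(\ref{T0}) and (\ref{sigma0}) give
$$
H_w\sD_0=\begin{cases}\varkappa^{-1}(X_\be)H_{s_\vth w}&\text{if }\be>0,\\
t_\vth\,\varkappa^{-1}(X_\be)H_{s_\vth w}+(1-t_\vth)H_w&\text{if }\be<0.\end{cases}
$$
Taking limits proves (S2).

In Case B only $i=0$ is new. With $z=qX_\be^{-1}$,
$$
w^{-1}\sD_0^\circ=\frac{1-t_\vth z}{1-z}\,X^\circ_\be\,(s_\vth w)^{-1}
+\frac{1-t_\vth}{1-z^{-1}}\,w^{-1}.
$$
Since $\rho_k=\rho_k'$, the automorphism $\varkappa$ fixes
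$X_\be^\circ$. So the limit exists. It is
$X^\circ_\be e_{s_\vth w}$ for $\be>0$ and $e_w$ for $\be<0$.
\smallskip

{\em Axiom (S1)} is the limit of (\ref{cross}). For Case B, the
relation $Y_\vth=T_0T_{s_\vth}$ gives
$\sD^\circ_0=Y_{\al_0'}^{-1}(\sD_0+t_\vth-1)$. Substitution shows
that this element also satisfies (\ref{cross}).
\smallskip

{\em Axiom (S3).} Let $\om=\om_i'$. The affine roots that are
negative on $\fa-\om$ and positive on $\fa$ are the $[\al,\nu_\al j]$
with $\al>0$ and $0\le\nu_\al j<(\al,\om)$. Only one of them, $\al_i$
itself, has a simple nonaffine part. Hence a minimal gallery from
$\fa-\om$ to $s_i\fa$ meets only roots $\tbe$ with $\be$ positive and
not simple.

For such roots $f(\tbe)=1$ and $g(\id,\tbe)=0$. By (\ref{three}),
$\pair y{y^{-1}}$ is constant along this gallery, so
$$
\Ga_\om\,e_\id\,\hY_\om=\pair{-\om}{\om}=\pair{s_i}{s_i}=e_\id-e_{s_i}.
$$
This is (S3) in Case B. For Case A, multiply it by
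$N_{-\om}=1-X_{\al_i}^{-1}$, and use $h_\id=e_\id$ and
$h_{s_i}=(1-X_{\al_i}^{-1})e_{s_i}+X_{\al_i}^{-1}e_\id$.
\smallskip

{\em Nondegeneracy.} Here $X_\xi$ and $\Ga_b$ denote elements of
$\mathfrak H$, acting as prescribed. In both cases the vectors
$X_{-\xi}\Ga_bo_w$ are independent over $\Z[q^{\pm1}]$. Give such a
vector the degree $l(w)+2\hgt\xi$.

In (\ref{walk}) and (\ref{hY}), every fold of nonzero weight and every
edge of $\br$ raises the degree by $1$. The nonconstant term of a
factor $f$ raises it by $2$. Thus
$$
o_wY_b=\Ga_{-w^{-1}(b)}\,o_w+\text{terms of higher degree}.
$$
So the lowest-degree part of a nontrivial sum
$\sum X_\xi o_wF_{\xi,w}$ is nonzero.
\end{proof}

\subsection{\bf Semi-infinite flags}
Let $G$ be a simply connected simple complex group. Take the
untwisted case with $R'$ the roots of $G$ and $R$ its coroots. Let
$K$ be the Iwahori and loop-rotation equivariant $K$-group of the
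semi-infinite flag manifold $\mathbf Q_G^{\rm rat}$ from \cite{KNS},
and let $\bq$ be the character of loop rotation. In the notation of
\cite{KNOS,LNOS}, set
$$
\cO_{w,\xi}\{b\}=[\cO_{\mathbf Q_G(wt_\xi)}(-w_\circ b)],\qquad
\cO_w=\cO_{w,0}\{0\}.
$$
Here $t_\xi$ is the translation by $\xi\in Q$ and $w_\circ$ is the
longest element of $W$.

We use three known facts, valid for every $G$. For the first two see
\cite[\S6]{KNS} and \cite[\S2]{O}; our indexing is that of
\cite[\S3.1]{KNOS}.
\begin{enumerate}
\item[(K1)] The algebra $\mathfrak H$ acts on $K$, commuting with the
characters $e^b$. One has $q=\bq^{-1}$ and
\begin{align*}
\Ga_{-c}\,\cO_{w,\xi}\{b\}&=\cO_{w,\xi}\{b+c\},\\
X_{-\zeta}\,\cO_{w,\xi}\{b\}&=\bq^{(\zeta,b)}\cO_{w,\xi+\zeta}\{b\}.
\end{align*}
\item[(K2)] Demazure operators $D_0,\dots,D_n$ act on $K$ and commute
with $\mathfrak H$. With $e^{[b,j]}=\bq^je^b$, they satisfy
$$
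D_ie^b-e^{s_i'(b)}D_i=(e^b-e^{s_i'(b)})/(1-e^{\al_i'}).
$$
One has $D_i\cO_w=\cO_{\min(w,s_iw)}$ for $i>0$. Also
$D_0\cO_w=\cO_{s_\vth w,-\be}\{0\}$ if $\be=w^{-1}(\vth)>0$, and
$D_0\cO_w=\cO_w$ otherwise.
\item[(K3)] $\cO_{\id,0}\{-\om_i'\}=e^{-\om_i'}(\cO_\id-\cO_{s_i})$.
This is the Chevalley formula of \cite{NOS} for the weight $-\om_i'$
and the identity element.
\end{enumerate}
These facts say that $K$ is a Schubert module with $o_w=\cO_w$ and
$Y_b=e^b$, once $e^b$ and $D_i$ are written on the right.

\begin{theorem}\label{CHEV}
Let $b$ be a weight of $G$ and $w\in W$.

(i) For every simple $G$,
\begin{equation}\label{chevall}
e^b\,\cO_w=\sum_J\ \sum_{\br\in\mathcal P(\dir J)}(-1)^{|\br|}\,
C_J^-\cdot\cO_{\en(\br),\,\xi(\br)}\{\wt J\},
\end{equation}
where $J$ runs over the walks of type $w^{-1}b$ from $\id$, and
$C_J^-$ acts by (K1). In particular, $e^b$ times any Schubert class
is a finite $\Z[\bq^{\pm1}]$-linear combination of twisted Schubert
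classes.

(ii) Let $G$ be simply-laced. Consider the walks $J$ of type $b$ from
$w^{-1}$ whose folds $v_{p-1}\to v_p$ are all edges, together with
subsets $S\subset\{p\notin J:-\be_p\text{ is simple}\}$. Let $J^-$ be
the set of quantum folds, $\mu=\wt J$, and
$\widetilde\xi=\sum_{p\in J^-\cup S}|\tbe_p|$, with nonaffine part
$\xi$. Then
\begin{equation}\label{chevade}
e^b\,\cO_w=\sum_{J,S}(-1)^{|S|+\#\{p\in J:\,\be_p>0\}}\,
\bq^{(\xi,\xi)/2+\widetilde\xi(\mu)}\ \cO_{\dir J,\,\xi}\{\mu+\xi\}.
\end{equation}
This is the formula of \cite[Theorem 1.1]{LNOS}, which therefore
holds in type $E_8$ as well.
\end{theorem}
\begin{proof}
(i) By Proposition \ref{TWO}A and Lemma \ref{RIGID}, relation
(\ref{hY}) holds in $K$. This is (\ref{chevall}). Applying
$X_{-\xi}$ gives the expansion for the other Schubert classes.

(ii) The twisted and untwisted cases now coincide, so Proposition
\ref{TWO}B applies. Expand the factors $f$ in
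$e_w\hY_b=\pair{w^{-1}}b$. The term of $(J,S)$ is the stated sign times
$$
X_{\widetilde\xi}^{-1}\,\Ga_{-\mu}\,e_{\dir J}
=q^{-(\xi,\xi)/2-\widetilde\xi(\mu)}\,\Ga_{-\mu-\xi}\,X^\circ_{-\xi}\,e_{\dir J}.
$$
Lemma \ref{RIGID} now gives (\ref{chevade}).

It remains to compare notation with \cite[\S3.3]{LNOS}. Alcove paths
from $\fa$ to $\fa+b$ are the sequences $x_p\fa$, where
$x_p=s_{i_1}\cdots s_{i_p}$ comes from a word of $b$. Their walls are
$\tga_p=[\ga_p,-l_p]$. The objects $w_p$, $\widehat r_p$, $T$, $T^-$,
$l_p'$ of that paper are our $v_p$, $y_px_p^{-1}$, $J$, $J^-$,
$\tga_p(b)$, and its decoration is the indicator function of $S$.

One has $\tbe_p=\widehat r_{p-1}(\tga_p)$ and $\mu=\widehat r_l(b)$.
So the signs and the weights $\mu,\xi$ agree. For the degree, put
$\wt_p=\widehat r_p(b)-\widehat r_{p-1}(b)$. Then
$$
|\tbe_p|(\mu)=\sgn(\be_p)\,l_p'+\sum_{r\ge p}(|\be_p|,\wt_r).
$$
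Here $\sgn\be_p=-\sgn\ga_p$ for $p\in J^-$, and $\sgn\be_p=-1$ for
$p\in S$. Let $\xi_r$ be the part of $\xi$ coming from the steps
$p\le r$. Summing over $J^-\cup S$ gives
$$
\widetilde\xi(\mu)=\sum_{r=1}^l(\wt_r,\xi_r)
-\sum_{p\in J^-}\sgn(\ga_p)\,l_p'-\sum_{p\in S}l_p'.
$$
This is the statistic $\deg'$ of \cite{LNOS}, where the power of
$\bq$ is $(\xi,\xi)/2+\deg'$.
\end{proof}

\subsection{\bf Examples}
For $A_1$ one has $\om=s_0\pi$ and $\tga_1=[\al,-1]$. Formula
(\ref{prod}) reads
\begin{align*}
(\hY_\om\psi)_\id&=\Ga_{-\om}(\psi_\id-\psi_s),\\
(\hY_\om\psi)_s&=\Ga_\om\bigl(X_\al^{-1}\psi_\id+(1-X_\al^{-1})\psi_s\bigr),
\end{align*}
which is the operator of \cite{CO}. Both parts of Theorem \ref{CHEV}
give
$$
e^\om\cO_s=\cO_{s,0}\{-\om\}+\bq\,\cO_{\id,\al}\{\om\}-\bq\,\cO_{s,\al}\{\om\},
$$
in agreement with \cite{O}.

Let $G=Sp_4$ with $\al_2'$ long, $w=s_2$ and $b=\om_1'$. Put
$Q_i=X_{\al_i}^{-1}$, and write $\mathcal F_v$ for the right-hand
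side of (\ref{change}) with $\cO$ in place of $h$. We abbreviate
elements of $W$ by their reduced words. Then (\ref{chevall}) is
$\Ga_{-b}$ applied to
\begin{multline*}
(1-Q_1)(\mathcal F_2-\mathcal F_{12}+\mathcal F_{212})
-(1-Q_2)(\mathcal F_{21}-\mathcal F_{121})-\mathcal F_{1212}\\
+Q_2\bigl((1-Q_1)\mathcal F_\id-\mathcal F_1\bigr).
\end{multline*}
After expansion all terms containing $Q_1$ or $Q_2$ cancel, leaving
$$
\cO_2-\cO_{12}-\cO_{21}+\cO_{121}+\cO_{212}-\cO_{1212}.
$$
This agrees with \cite[Theorem 1]{KNO}.

\end{document}
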